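# An almost optimal criterion for detecting trivial elements of Burnside groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge 10^6$ be odd. We prove that a reduced word is trivial in the free Burnside group of exponent $n$ if and only if it can be sent to the empty word by moves $pu^ms\to pu^{m-n}s$ with $m\ge (n-9)/2$. We also construct a non-empty trivial word that contains no power of exponent $(n-3)/2$. The best threshold in Coulon's criterion is therefore $(n-9)/2$, $(n-7)/2$ or $(n-5)/2$. In particular, Dehn's algorithm does not solve the word problem in these groups.

## Introduction

Let $\mathbf F_r$ be the free group of rank $r\ge2$, and let $\mathbf B_r(n)=\mathbf F_r/\mathbf F_r^n$ be the free Burnside group of exponent $n$. P.S. Novikov and S.I. Adian proved that $\mathbf B_r(n)$ is infinite for large odd $n$ [12, 1]. Behind this result lies a necessary condition for triviality: a non-empty reduced word that dies in $\mathbf B_r(n)$ contains a large power. Other proofs are due to A.Y. Ol'shanskiĭ [13], T. Delzant and M. Gromov [7], I. Lysenok [10], and A. Atkarskaya, E. Rips and K. Tent [2].

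R. Coulon turned this condition into a criterion [5], which was later used to study automorphisms of Burnside groups [6]. A *$(\xi,n)$-elementary move* replaces a reduced word $pu^ms$, where $m$ is an integer with $m>n/2-\xi$, by the reduced form of $pu^{m-n}s$. He proved that, for some $\xi$ and all large odd $n$, a word is trivial in $\mathbf B_r(n)$ exactly when such moves can send it to the empty word. His constants are not explicit. As explained in [5], the version with $m\ge n/3$ follows from [13].

The smaller $\xi$ is, the stronger the criterion, and $\xi=0$ would be Dehn's algorithm. The best explicit estimates we know concern the weaker statement that a trivial word contains a large power. The canonical forms of [2] give an exponent above $n/2-5\tau-2$, where $\tau=15$ is their nesting constant; this is $n/2-77$. M. Matveeva and A. Miasnikov have lowered $\tau$ [11]. The values $\tau=11$ and $\tau=10$ correspond to $n/2-57$ and $n/2-52$. We show that $\xi=5$ works and that $\xi=2$ does not.

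**Theorem A.** *Let $n\ge10^6$ be odd. Every element of $\mathbf B_r(n)$ has a reduced representative that can be reached from each of its reduced representatives by a finite sequence of $(5,n)$-elementary moves. For the identity this word is empty. In particular, a reduced word is trivial in $\mathbf B_r(n)$ if and only if it can be sent to the empty word by moves with $m\ge(n-9)/2$.*

**Theorem B.** *Let $n\ge101$ be odd. There is a non-empty reduced word, trivial in $\mathbf B_r(n)$, that contains no subword $u^{(n-3)/2}$ with $u$ non-empty. No $(2,n)$-elementary move applies to it.*

Thus the least integer $\xi$ for which the criterion holds is $3$, $4$ or $5$. We have not been able to decide which. We have not optimized the bound $10^6$, which is much larger than the exponents reached in [2, 9, 11]. We do not treat the analogue for hyperbolic groups given in [5].

Here is the idea of the proof. A path may go around a relation $u^n$ on either side, and a move replaces one side by the other. Neighbouring relations hide part of both sides. A neighbour with a large period can hide many periods of $u$, and this is the source of the losses in earlier estimates. We therefore order the relations by size and choose their sides from the largest down, so that only neighbours of smaller or equal size matter. We place one mark in each period of $u^n$ and prove that such a neighbour hides at most four marks. At least $n-8$ marks remain, so one side carries $(n-7)/2$ of them, that is, $(n-9)/2$ full periods.

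The proof needs exact control of words, so we build the approximating groups from scratch. Two ideas come from [2]: relations are introduced by nesting depth, with canonical words that can be spliced along powers, and a cube-free sequence of thresholds keeps the choice of sides local. Proposition 2.4 is a version of the strong Behrstock inequality of [3]. Proposition 3.2 is a ping-pong argument of the kind used for spinning families [4], and Lemma 4.1 imitates the rescaling in [7]. The choice of sides by size and the four-mark estimate are new. We use only two outside results.

- Two periodic words with periods of lengths $p$ and $q$ that share a subword of length $p+q$ have the same primitive period, up to cyclic permutation (Fine and Wilf [8]).
- There is an infinite cube-free sequence on two symbols (Thue [14]).

**Outline of the article.** Section 1 introduces admissible combings and their geometry. Section 2 modifies the projections onto periodic lines to make them stable. Section 3 shows that killing a family of $n$-th powers produces a new admissible combing. Section 4 proves both theorems.

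## 1. Combings

In Sections 1–3, $n\ge10^6$ is odd and
$$\tau=400,\qquad \theta=500,\qquad K=60\theta,\qquad H=3K .$$
Thus $n\ge2000\theta$. We fix a quotient $G$ of $\mathbf F_r$ and denote by $\Gamma$ its labelled Cayley graph.

### 1.1 Lines

**Definition 1.1.** A *combing* assigns to any vertices $x,y$ a reduced path $[x,y]$ from $x$ to $y$. We require that $g[x,y]=[gx,gy]$ for $g\in G$, that $[y,x]$ is the reverse of $[x,y]$, and that the path assigned to the endpoints of an edge is that edge.

Note that $[x,x]$ is trivial, since it is reduced and equal to its reverse.

**Definition 1.2.** A *line* is a bi-infinite path $L$ labelled $\cdots uuu\cdots$, with $u$ cyclically reduced and not a proper power, such that every finite subpath lies in some $[x,y]$. We identify a line with its reverse and write $|L|=|u|$. A *segment* of $L$ is a finite subpath. Its *length* is counted in periods: it is the number of edges divided by $|L|$. A line is *minimal* if it contains no segment of length $\tau$ of another line.

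By the Fine–Wilf theorem, distinct lines $L,V$ have no common segment with $|L|+|V|$ edges. We call a segment of length $200$ of a minimal line a *shield*.

**Lemma 1.3.** *A non-minimal line $U$ contains a segment of length $\tau$ of a minimal line $D$, and $|D|<|U|/399$. Every segment of $U$ of length $2$ contains a shield. No segment of $U$ of length $3$ lies in a minimal line.*

*Proof.* Among the lines $D\ne U$ having a segment of length $\tau$ in $U$, choose one with $|D|$ least. Then $\tau|D|<|U|+|D|$. A segment of length $\tau$ of another line inside $D$ would have fewer than $2|D|$ edges, so a translate of it would lie in $U$. Hence $D$ is minimal.

The segment of $D$ recurs in each period of $U$, which gives the second assertion. A segment of $U$ of length $3$ contains a whole translate of it. A minimal line containing that translate is a translate of $D$, and so shares fewer than $|U|+|D|$ edges with $U$. ∎

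### 1.2 Gates and projections

A *gate* is a directed segment of length $40$ of a minimal line. On each minimal line $L$ we choose, $G$-equivariantly, an orientation and one vertex in each period, called a *mark*. We parametrize $L$ so that the marks are the integers, and write $L[s,t]$ for the segment from $s$ to $t$. The stabilizer of $L$ is generated by the element $u_L$ that shifts it by $1$.

A mark $m$ is *forward* for $x$ if some $[x,y]$ contains $L[m,m+40]$. It is *backward* for $x$ if some $[x,y]$ contains $L[m,m-40]$. We assume from now on the following two axioms.

**(A1)** If $[x,y]$ and $[x',y']$ contain the same gate, then $[x,y']$ follows $[x,y]$ up to this gate and $[x',y']$ from this gate on.

**(A2)** For every vertex $x$ and every mark $m$ of a minimal line, $m$ is backward for $x$ or $m+4$ is forward for $x$.

We refer to the use of (A1) as *splicing*. A *syllable* of a path is a maximal common segment with a minimal line that has length at least $100$. It is *long* if its length is at least $2\theta$. Syllables on distinct lines overlap in fewer than $\tau$ periods of either line, so the long syllables of a path are linearly ordered. We often name a syllable by its line.

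**Lemma 1.4.** *Let $L$ be a minimal line and $x,y$ vertices.*

1. *There is a least forward mark $\pi_L(x)$ for $x$. All larger marks are forward, all marks $\le\pi_L(x)-5$ are backward, and no mark $\ge\pi_L(x)+40$ is backward.*
2. *If $m$ is forward for $x$, $m'$ is backward for $y$ and $m'\ge m+40$, then $[x,y]$ contains $L[m,m']$.*
3. *The path $[x,y]$ has at most one syllable on $L$. Its endpoints are within $40$ of $\pi_L(x)$ and $\pi_L(y)$ respectively.*

*Proof.* No gate occurs twice in $[x,y]$, since splicing would shorten the path. In particular $u_L$ has infinite order.

Splice with paths containing long segments of $L$. This shows that if $m$ is forward for $x$, then for every $m'>m$ some $[x,z]$ contains $L[m,m']$. The symmetric statement holds for backward marks. Monotonicity and (2) follow. Taking $y=x$ in (2) shows that no mark $\ge m+40$ is backward when $m$ is forward.

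Not every mark is forward for $x$. Indeed, the part of $[x,z]$ preceding the gate $L[0,40]$ does not depend on $z$, so it cannot be arbitrarily long. Likewise not every mark is backward. Together with (A2), this proves (1).

Suppose that $L[s,s']$ is a syllable with $s<s'$. By splicing, $\lceil s\rceil$ is the least forward mark for $x$ and $\lfloor s'\rfloor$ is the greatest backward mark for $y$. This gives the estimate in (3), and the case $s>s'$ is symmetric. Two syllables on $L$ would then share a gate. ∎

In particular, if $|\pi_L(x)-\pi_L(y)|\ge\ell+5$ with $\ell\ge40$, then $[x,y]$ contains a segment of $L$ of length $\ell$.

### 1.3 Ends and shields

Each minimal line $L$ has two ends $L^\pm$, to which we extend the combing. For large integers $t$, splicing shows that $[x,L(t)]$ consists of a fixed path, a segment of $L$, and a translate of a fixed path. Its syllables on a line $V\neq L$ therefore have bounded length, so $\pi_V(L(t))$ is bounded. Hence, for large $s$ and $t$, the path $[V(s),L(t)]$ runs along $V$ and then along $L$. By (A1), its middle part does not depend on $s$ and $t$.

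Passing to the limit defines $[x,y]$ when $x$ or $y$ is an end. We have $[L^-,L^+]=L$, and the path from an end to itself is trivial. Axioms (A1) and (A2) remain valid. For $V\ne L$, an end of $V$ has the same forward and backward marks on $L$ as the vertices of $V$ far enough in its direction, so Lemma 1.4 applies to it.

Since $[V^-,V^+]=V$ contains no segment of $L$ of length $\tau$, we have
$$|\pi_L(V^+)-\pi_L(V^-)|\le\theta. \tag{1}$$
We put $\pi_L(V)=\max\{\pi_L(V^+),\pi_L(V^-)\}$. As $u_L$ shifts this mark, no non-trivial element of $G$ preserves two distinct minimal lines.

**Notation.** We write $y\sim_Ly'$ if $y$ and $y'$ have the same forward marks and the same backward marks on $L$. In the next three statements, the endpoints of paths may be vertices or ends.

**Lemma 1.5.** *Suppose that $[x,y]$ contains a segment $\sigma$ of length $100$ of a minimal line. For every $z$, either $[x,z]$ agrees with $[x,y]$ up to the end of the first gate of $\sigma$, or $[z,y]$ agrees with $[x,y]$ from the beginning of the last gate of $\sigma$ on.*

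*Proof.* By symmetry assume that $\sigma=V[s,s+100]$, and put $m=\lceil s\rceil+40$. If $m$ is backward for $z$, splice along $V[m-40,m]$. Otherwise $m+4$ is forward for $z$, and we splice along $V[m+4,m+44]$. ∎

**Lemma 1.6.** *Suppose that $[x,y]$ has a syllable on $L$ and later, without overlap, a segment $\sigma$ of length $100$ of a minimal line. Then both paths $[L^\pm,y]$ contain the last gate of $\sigma$. If $[x,y']$ also contains $\sigma$, then $y\sim_Ly'$.*

*Proof.* Say that $L$ is traversed towards $L^+$. Then $[L^-,y]$ leaves $L$ and afterwards contains $\sigma$. Apply Lemma 1.5 to this path with $z=L^+$. The first alternative is impossible, so $[L^+,y]$ contains the last gate $\gamma$ of $\sigma$.

This gate is not contained in the initial ray of $[L^+,y]$ along $L$. Otherwise, splicing $[L^-,y]$ with $[L^+,L^-]$ along $\gamma$ would make $[L^-,L^-]$ non-trivial.

The same holds for $y'$. Thus $[L^\pm,y]$ and $[L^\pm,y']$ agree up to the end of $\gamma$, and so leave $L$ at the same vertices. These two vertices determine the forward and backward marks. ∎

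**Corollary 1.7.** *Let $L$ and $V$ have long syllables on $[x,y]$, in this order, with $V$ traversed towards $V^\varepsilon$. Then $y\sim_LV^\varepsilon$, so that $|\pi_L(y)-\pi_L(V)|\le\theta$. If a shield lies between the two syllables, then $y\sim_LV^+\sim_LV^-$. This is the case if they are not consecutive long syllables.*

*Proof.* For the first assertion, apply Lemma 1.6 to a segment near the end of the syllable of $V$.

For the second, apply Lemma 1.6 to the reversed path and to the half of the shield nearer to $V$. It shows that both paths $[x,V^\pm]$ contain the other half. Now apply the lemma to $L$ and that other half.

Finally, a long syllable between $L$ and $V$ contains a shield disjoint from both, since $2\theta=2\tau+200$. ∎

**Lemma 1.8.** *Let $U$ be a non-minimal line whose syllables have length at most $\ell$. Every segment of $U$ lies in a path $[x,y]$ between vertices such that $|\pi_W(x)-\pi_W(y)|\le\ell+12\theta$ for all minimal lines $W$. The same holds for $[u^{-s}x,u^sy]$ with $s\ge0$, where $u$ shifts $U$ by one period towards $y$.*

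*Proof.* Let $D$ be a minimal line. As $\pi_D$ is not constant, there are adjacent vertices $x,x'$ with $\pi_D(x)\ne\pi_D(x')$. Since $[x,x']$ is an edge, their projections on any line differ by less than $45$.

We claim that $|\pi_W(x)-\pi_W(D)|<4\theta$ for all $W\ne D$. Otherwise $W$ would have long syllables, in the same direction, on $[D^+,x]$ and on $[D^+,x']$. Corollary 1.7 would then give $x\sim_Dx'$. Translating by powers of $u_D$, we can moreover prescribe $\pi_D(x)$.

Take syllables $D$ and $D'$ of $U$, of length at least $\tau$, before and after the given segment. Choose $x$ as above with $\pi_D(x)$ at the beginning of the first syllable. Choose $y$ likewise with $\pi_{D'}(y)$ at the end of the second. By splicing, $[x,y]$ contains the segment, and the estimate holds for $W=D$ and $W=D'$.

The path between suitable ends of $D$ and $D'$ consists of a ray of $D$, a segment of $U$ and a ray of $D'$. Its syllable on any other line $W$ has length less than $\ell+2\tau$. With (1) and the claim, this gives the estimate for $W$. The last assertion follows on replacing $D$ by $u^{-s}D$ and $D'$ by $u^sD'$. ∎

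### 1.4 Admissible combings

**Definition 1.9.** A combing is *admissible* if it is equipped with marks and with a total preorder $\preceq$ on the $G$-orbits of minimal lines, such that (A1), (A2) and the following axioms hold.

**(A3)** Let $V\preceq L$ be distinct minimal lines, and let $\zeta,\eta$ be ends of $V$. For every mark $m$ of $L$, either $m$ is backward for $\zeta$ or $m+4$ is forward for $\eta$.

**(A4)** Every $g\in G$ with $g^n\ne1$ shifts some line.

We write $V\succ L$, and say that $V$ is *strictly larger* than $L$, if $V\preceq L$ fails.

**Lemma 1.10.** *The geodesic combing of $\mathbf F_r$ is admissible, with arbitrary marks and with lines ordered by $|L|$.*

*Proof.* Axioms (A1), (A2) and (A4) are clear in a tree. If (A3) failed, $V$ would contain $L[m,m+4]$, contradicting the Fine–Wilf theorem. ∎

## 2. Stable projections

We fix an admissible combing. The projection $\pi_L(y)$ may change when a path switches to the other side of a neighbour of $L$. We now remove this dependence.

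### 2.1 Definition and locality

Fix a cube-free sequence $(\kappa_s)_{s\ge1}$ with values in $\{10\theta,20\theta\}$.

Let $z$ be a vertex and $L$ a minimal line. A minimal line $V\ne L$ is a *candidate* if $|\pi_V(z)-\pi_V(L)|\ge9\theta$. On every path $[x,z]$ that has a long syllable on $L$, the candidates are long syllables following $L$. By Lemma 1.6, their order does not depend on $x$.

**Definition 2.1.** A candidate $V$ *passes the test* $(L,z,s)$ if
$$|\pi_V^{s+1}(z)-\pi_V(L)|\ge\kappa_s .$$
We put $\pi_L^s(z)=\pi_L(V)$, where $V$ is the first candidate that passes. If none passes, we put $\pi^s_L(z)=\pi_L(z)$.

This is a recursion over the finitely many long syllables of $[L^+,z]$, starting from the last one. Corollary 1.7 gives $|\pi_L^s(z)-\pi_L(z)|\le\theta$.

Suppose that $V$ follows $L$ among the long syllables of $[x,z]$, and that its syllable has length $\ell$. Then the tested quantity is within $3\theta$ of $\ell$. So $V$ passes if $\ell\ge\kappa_s+3\theta$, and it does not pass if $\ell<\kappa_s-3\theta$.

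**Lemma 2.2.** *Let $W\ne L$, and let $z,z'$ be vertices whose projections on $W$ are both at distance at least $25\theta$ from $\pi_W(L)$. For every $s$, the first line that passes the test is the same for $z$ and $z'$. In particular $\pi_L^s(z)=\pi^s_L(z')$.*

*Proof.* The syllables of $W$ on $[L^+,z]$ and $[L^+,z']$ have length at least $23\theta$. So $W$ passes the test of $L$ and of every long syllable preceding it.

Up to $W$, each of the two paths agrees with one of the paths $[L^+,W^\pm]$. Consider a syllable of length at least $7\theta$ preceding $W$ on one of them. By (1), it is a long syllable of the other, in the same direction. By (A1), the two paths agree until this syllable.

We prove the assertion for $L$ and for all common long syllables $V$ preceding $W$, by induction from the last one backwards. The first line that passes $(V,z,s)$ is either $W$, or a syllable $V'$ of length at least $7\theta$ between $V$ and $W$. In the second case $V'$ is a common long syllable, and $\pi_{V'}^{s+1}(z)=\pi_{V'}^{s+1}(z')$ by induction. So $V'$ also passes $(V,z',s)$. Exchanging $z$ and $z'$ finishes the proof. ∎

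**Lemma 2.3.** *Let $y,y'$ be vertices. Suppose that $[x,y]$ has a long syllable on $L$ and later, without overlap, a segment $\sigma$ of length $15$ of a non-minimal line $U$. If $[x,y']$ also contains $\sigma$, then $y\sim_Ly'$ and $\pi_L^s(y)=\pi_L^s(y')$ for all $s$.*

*Proof.* The two paths agree up to the end of $\sigma$. By Lemmas 1.3 and 1.6, $y\sim_Vy'$ for every syllable $V$ that ends at least two periods of $U$ before the end of $\sigma$. This applies to $L$.

Suppose that $\pi^s_L(y)\neq\pi^s_L(y')$, and put $V_0=L$. Assume that we have found a long syllable $V_i$ that ends at least six periods before the end of $\sigma$ and satisfies $\pi_{V_i}^{s+i}(y)\ne\pi_{V_i}^{s+i}(y')$.

One of these two values, say the first, differs from $\pi_{V_i}(y)=\pi_{V_i}(y')$. It therefore equals $\pi_{V_i}(V_{i+1})$, where $V_{i+1}$ is the first line to pass the test. By Corollary 1.7, no shield separates $V_i$ from $V_{i+1}$. By Lemma 1.3, $V_{i+1}$ ends before the end of $\sigma$, and it is the next long syllable on both paths.

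The line $V_{i+1}$ cannot pass the test for $y'$, since the two values would then be equal. Hence its length is within $3\theta$ of $\kappa_{s+i}$, and $\pi^{s+i+1}_{V_{i+1}}(y)\ne\pi^{s+i+1}_{V_{i+1}}(y')$.

We continue until some $V_i$ ends in the last six periods of $\sigma$. This $V_i$ begins after the first six periods. So $U$ has long syllables, and those beginning in three consecutive periods of $\sigma$ are consecutive terms of our sequence. Their lengths are periodic. They determine the corresponding thresholds, because the two possible thresholds differ by more than $6\theta$. This produces a cube in $(\kappa_s)$, a contradiction. ∎

### 2.2 Big lines

For a vertex $z$, put $\lambda_L(z)=\pi^1_L(z)$. For $W\ne L$, let $\lambda_L(W)$ be the common value given by Lemma 2.2. It is within $2\theta$ of $\pi_L(W)$.

A *site* is either a vertex or a pair $(W,m)$ formed by a minimal line and one of its marks. We put $\lambda_W(W,m)=m$, and $\lambda_L(W,m)=\lambda_L(W)$ for $L\ne W$. For sites $x,y$, put
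$$d_L(x,y)=\lambda_L(y)-\lambda_L(x).$$
If $x,y$ are vertices and $L$ has a syllable on $[x,y]$, its length is within $3\theta$ of $|d_L(x,y)|$.

**Proposition 2.4.** *Let $z$ be a site and $L\ne W$. If $|\lambda_W(z)-\lambda_W(L)|\ge K/2$, then $\lambda_L(z)=\lambda_L(W)$.*

*Proof.* For vertices this is Lemma 2.2. If $z=(V,m)$ with $V\ne L,W$, replace $z$ by a vertex far along $V$. If $V=W$ the conclusion holds by definition, and if $V=L$ the hypothesis fails. ∎

A line $L$ is *big* for $(x,y)$ if $|d_L(x,y)|\ge K$. There are finitely many big lines, since they are long syllables of one path between vertices or ends.

Let $L$ be big and $V\ne L$. The mark $\lambda_L(V)$ is at distance at least $K/2$ from $\lambda_L(x)$ or from $\lambda_L(y)$. By Proposition 2.4,
$$\lambda_V(L)=\lambda_V(y)\quad\text{or}\quad\lambda_V(L)=\lambda_V(x). \tag{2}$$
If $d_V(x,y)\ne0$, we say that $V$ is *before* $L$ in the first case and *after* $L$ in the second.

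Suppose that $V$ is big and before $L$. Then $\lambda_L(V)=\lambda_L(x)$, so $L$ is after $V$. If moreover $W$ is big and after $L$, then $\lambda_V(W)=\lambda_V(L)=\lambda_V(y)$, so $V$ is before $W$. Thus the big lines are linearly ordered. When $x$ and $y$ are vertices, this is the order of their syllables.

The *complexity* of $(x,y)$ is the integer
$$c(x,y)=\sum_L\big(|d_L(x,y)|-K\big)_+ .$$

**Lemma 2.5.** *Let $x,y,z$ be sites.*

1. *If $L$ is big for $(x,y)$, and $p=(L,\lambda_L(x))$, $q=(L,\lambda_L(y))$, then $c(x,y)=c(x,p)+|d_L(x,y)|-K+c(q,y)$.*
2. *$c(x,z)\le c(x,y)+c(y,z)+2K$.*

*Proof.* The first assertion follows from (2).

For the second, call a big line $L$ of $(x,z)$ exceptional if $d_L(x,y)$ and $d_L(y,z)$ are both non-zero. An exceptional line contributes an error of at most $K$, and the other lines contribute none.

Let $L_1,L_2,L_3$ be big lines of $(x,z)$, in this order. The mark $\lambda_{L_2}(y)$ is at distance at least $K/2$ from $\lambda_{L_2}(L_1)=\lambda_{L_2}(x)$ or from $\lambda_{L_2}(L_3)=\lambda_{L_2}(z)$. In the first case $\lambda_{L_1}(y)=\lambda_{L_1}(L_2)=\lambda_{L_1}(z)$, so $L_1$ is not exceptional. In the second case $L_3$ is not. Hence at most two lines are exceptional. ∎

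## 3. Small cancellation theory

For each minimal line put $\rho_L=u_L^n$. These elements generate a normal subgroup $N$. Let $\bar G=G/N$, with Cayley graph $\bar\Gamma$. Bars denote images in the quotient. A *cell* is an $N$-orbit of minimal lines; it covers a finite part of $\bar\Gamma$.

### 3.1 Reduced pairs

To *flip* a big line $L$ of $(x,y)$ is to replace $y$ by $\rho_L^{-1}y$ if $d_L(x,y)>0$, and by $\rho_Ly$ if $d_L(x,y)<0$. Up to translating the pair, we may instead keep $y$ fixed and move $x$.

**Lemma 3.1.** *Let $(x,y')$ be obtained from $(x,y)$ by flipping $L$.*

1. *Suppose that $L$ is big for both pairs. Then the lines before $L$ keep their values of $d$. The lines after $L$ are translated by $\rho_L^{\mp1}$ and keep their values.*
2. *If $|d_L(x,y)|>n/2$, then $c(x,y')<c(x,y)$.*

*Proof.* The first assertion follows from (2), since $\rho_L$ preserves $L$.

Put $d=|d_L(x,y)|$. If $|d-n|\ge K$, Lemma 2.5(1) shows that the complexity drops by $d-|d-n|>0$. Otherwise, with $p,q$ as in that lemma, $c(p,y')=c(q,y)$. Lemma 2.5 then gives $c(x,y')\le c(x,y)-(d-K)+2K$, and $d>n-K>3K$. ∎

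A pair $(x,y)$ is *reduced* if $|d_L(x,y)|<n/2$ for all $L$. A line $L$ is *reduced for* $x$ if $|\lambda_V(L)-\lambda_V(x)|<n/2$ for all $V\ne L$. Since $n$ is odd, none of these quantities can equal $n/2$.

**Proposition 3.2.** *Let $x$ be a site. Every $N$-orbit of sites contains exactly one $y$ such that $(x,y)$ is reduced. Every cell contains exactly one line that is reduced for $x$.*

*Proof.* Let $\mathcal R$ be the set of lines reduced for $x$. If $(x,y)$ is not reduced, then by (2) the first line with $|d_L(x,y)|>n/2$ belongs to $\mathcal R$. Flipping it lowers the complexity. Hence the subgroup $N_0$ generated by the $\rho_L$, $L\in\mathcal R$, moves every site $y$ to one for which $(x,y)$ is reduced. Applying this to the sites $(V,m)$, we see that every line is an $N_0$-translate of a line of $\mathcal R$. So $N_0=N$, and existence follows.

For $L\in\mathcal R$, let $X_L$ be the set of sites $y$ with $|d_L(x,y)|>n/2$. These sets are pairwise disjoint. Indeed, if $y\in X_L\cap X_V$ with $V$ before $L$, then $\lambda_V(L)=\lambda_V(y)$, contradicting $L\in\mathcal R$.

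Every non-zero power of $\rho_L$ maps the complement of $X_L$ into $X_L$. So if $(x,y)$ is reduced, every non-empty reduced word in the $\rho_L$, $L\in\mathcal R$, sends $y$ into some $X_L$. This proves uniqueness for sites.

Finally, if $V\in\mathcal R$, every $\rho_V$-orbit of marks contains an $m$ such that $(x,(V,m))$ is reduced. Uniqueness for lines follows. ∎

**Lemma 3.3.** *Let $L,V$ be consecutive big lines of a pair. An element of $\bar G$ that fixes both their cells is trivial.*

*Proof.* The element has a lift $h=u_L^j$ with $|j|<n/2$. For $W\ne L,V$ we have $|\lambda_W(L)-\lambda_W(V)|<K$. Otherwise Proposition 2.4 would make $W$ a big line between $L$ and $V$.

Choose a mark $m$ within $n/4+1$ of both $\lambda_L(V)$ and $\lambda_L(hV)=\lambda_L(V)+j$. Then $V$ and $hV$ are reduced for $(L,m)$ and belong to the same cell. Thus $hV=V$, and $j=0$. ∎

### 3.2 Final pairs

Flips towards the reduced pair need not be elementary moves. We therefore modify the choice of sides. From here on, pairs consist of vertices unless stated otherwise.

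**Definition 3.4.** A mark $m$ of $L$ is *valid* for $z$ if $m$ is forward and $m-5$ is backward for $z$. Put $p_L(z)=\lambda_L(z)$ if this mark is valid for $z$, and $p_L(z)=\pi_L(z)$ otherwise. Put
$$e_L(x,y)=p_L(y)-p_L(x).$$
The pair $(x,y)$ is *final* if $|e_L(x,y)|<n/2$ for all $L$.

The mark $p_L(z)$ is always valid. It depends only on $\lambda_L(z)$ and on the $\sim_L$-class of $z$. Moreover $|e_L-d_L|\le2\theta$.

Suppose that $e_L(x,y)>n/2$. By Lemma 1.4(2), $[x,y]$ contains $L[p_L(x),p_L(y)-5]$, whose length is at least $(n+1)/2-5=(n-9)/2$. The case $e_L(x,y)<-n/2$ is symmetric. Hence:

> $(\ast)$ If $|e_L(x,y)|>n/2$, a $(5,n)$-elementary move turns $[x,y]$ into a reduced path joining the pair obtained by flipping $L$.

**Lemma 3.5.** *Let $W\ne L$, and let $z,z'$ be vertices such that $\lambda_W(z)-\lambda_W(L)$ and $\lambda_W(z')-\lambda_W(L)$ have absolute value at least $K/2$. If these numbers have the same sign, or if $W\preceq L$, then $p_L(z)=p_L(z')$.*

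*Proof.* We have $\lambda_L(z)=\lambda_L(z')$. If the signs agree, then $z\sim_Lz'$ by Corollary 1.7.

Suppose that $W\preceq L$. Let $V$ be the first line passing the test of $L$; by Lemma 2.2 it is the same for $z$ and $z'$. If $V\ne W$, it is traversed in the same direction on the way to both vertices, so again $z\sim_Lz'$.

If $V=W$, then $\lambda_L(z)=\pi_L(W)$. This mark is forward for both ends of $W$, and the preceding mark fails to be forward for one of them. By (A3), $\pi_L(W)-5$ is backward for both ends. So $\pi_L(W)$ is valid for both $z$ and $z'$. ∎

A pair is *tame* if $|d_L|\le n-K$ for all $L$. Its *ladder* is the sequence of the cells of its big lines. The *side* of a big line $L$ is the sign of $d_L$.

**Proposition 3.6.** *For all vertices $x,y$, there is exactly one $y'\in Ny$ such that $(x,y')$ is final. It is reached from $y$ by flips, each performed at a line with $|e_L|>n/2$. All tame pairs lifting $(\bar x,\bar y)$ have the same ladder.*

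*Proof.* As long as the pair is not tame, flip a line with $|d_L|>n-K$. By Lemma 3.1(2), this process stops.

Let $L_1,\dots,L_m$ be the big lines of a tame pair. By Lemma 3.1(1), flipping one of them changes its side and gives a tame pair with the same ladder. Flipping those with $|d_L|>n/2$ gives the reduced pair. By Proposition 3.2, the tame pairs $(x,gy)$ with $g\in N$ therefore correspond to the $2^m$ choices of sides. Every final pair is among them. A line that is not big satisfies $|e_L|<n/2$.

By Lemma 3.5, $e_{L_i}$ depends only on the side of $L_i$ and on the sides of those of $L_{i-1},L_{i+1}$ that are strictly larger than $L_i$. Once the latter sides are fixed, the two possible values of $e_{L_i}$ have opposite signs and differ by $n$. Exactly one of them has absolute value less than $n/2$.

So exactly one choice of sides is final. We reach it by going through the big lines in decreasing order for $\preceq$, and flipping each one for which $|e_L|>n/2$. ∎

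We call this last step the *top-down procedure*.

### 3.3 The combing of the quotient

Define $[\bar x,\bar y]$ to be the image of $[x,y]$, where $(x,y)$ is a final lift. By Proposition 3.6, this is a combing of $\bar G$. The rest of this section proves the following statement.

**Proposition 3.7.** *For suitable marks and a suitable preorder, the combing of $\bar G$ is admissible.*

A line $\bar U$ of $\bar\Gamma$ lifts to a line $U$ of $\Gamma$. This lift is not minimal, because a final path cannot contain $n$ periods of a minimal line.

**Proof of (A1).** Lift the two paths to final paths $[x,y]$ and $[x',y']$ sharing a segment $\sigma$ of length $40$ of a non-minimal line. Since $\sigma$ contains a gate of $\Gamma$, the spliced path is $[x,y']$. We check that $(x,y')$ is final.

By Lemma 1.3, a long syllable $L$ of $[x,y']$ either ends before the last $15$ periods of $\sigma$ or begins after the first $15$. By Lemma 2.3, $e_L(x,y')$ equals $e_L(x,y)$ in the first case and $e_L(x',y')$ in the second. All other lines have $|e_L|<n/2$. ∎

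Let $U$ be a directed non-minimal line of $\Gamma$, and let $L$ be one of its long syllables. By Lemma 2.3, $d_L(x,y)$ takes the same value $d_L(U)$ on all paths $[x,y]$ that follow $U$ for $15$ periods on each side of $L$. The *big lines of $U$* are those with $|d_L(U)|\ge K$. Their cells form the *ladder* of $U$. We call $U$ *heavy* if $|d_L(U)|\ge H$ for some $L$, and *light* otherwise.

Put $H'=200\theta$, and call a pair *light* if $|d_W|<H'$ for all $W$. Light pairs are final. By Lemma 1.8, every segment of a light line lies in the path of a light pair.

### 3.4 Marks

Let $\bar U$ be a minimal line of $\bar\Gamma$, with a lift $U$. We orient it, and choose a syllable $D$ of $U$ as follows, making all choices equivariantly.

- If $U$ is light, $D$ is any syllable of length at least $\tau$.
- If $U$ is heavy, $D$ is maximal for $\preceq$ among the syllables with $|d_L(U)|\ge H$.

Let $D_j$ be the translate of $D$ by $j$ periods of $U$. The mark $j$ of $U$ is a vertex nearest to the middle of the syllable $D_j$, chosen periodically.

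The preorder on the minimal lines of $\bar\Gamma$ is defined by three rules.

- Light lines are strictly smaller than heavy lines.
- Light lines are compared by $|U|$.
- Heavy lines are compared by their number of big lines per period.

Fix a final pair $(x,y)$ such that $[x,y]$ contains $U[-100,100]$. If $U$ is light, take this pair to be light.

**Lemma 3.8.** *Suppose that $U$ is light. Let $(\zeta,\eta)$ be a light pair such that $(x,\zeta)$ is reduced. If the mark $0$ of $\bar U$ is not backward for $\bar\zeta$, and the mark $4$ is not forward for $\bar\eta$, then $[\zeta,\eta]$ contains a segment of $U[0,4]$ of length $3$.*

*Proof.* Each of the four pairs in $\{x,y\}\times\{\zeta,\eta\}$ has values $d_W$ within $2H'$ of $d_W(x,\zeta)$. These pairs are therefore tame. Let $\zeta'\in N\zeta$ and $\eta'\in N\eta$ be such that $(x,\zeta')$ and $(y,\eta')$ are final.

Consider the segment of length $100$ of $D_0$ that begins at the mark $0$, and the one of $D_4$ that ends at the mark $4$. Let $\sigma$ be the part of $U$ between them. By Lemma 1.3, its length exceeds $3$. Apply Lemma 1.5 to the first segment with $z=\zeta'$, and to the second with $z=\eta'$. Our hypotheses exclude one alternative in each case. Hence $[\zeta',y]$ and $[x,\eta']$ both contain $\sigma$.

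Assume first that $|d_W(x,\zeta)|<2H'+K$ for all $W$. Since $4H'+K+2\theta<n/2$, we have $\zeta'=\zeta$ and $\eta'=\eta$. Splicing shows that $[\zeta,\eta]$ contains $\sigma$, as required.

Otherwise, let $\Pi$ be the first line with $|d_\Pi(x,\zeta)|\ge2H'+K$. It is also big for $(y,\eta)$. In both pairs $(x,\zeta)$ and $(y,\eta)$, the lines before $\Pi$ have $|d|<3H'+K$, so the top-down procedure does not flip them. Thus $\lambda_\Pi(\zeta')$ and $\lambda_\Pi(\eta')$ differ from $\lambda_\Pi(\zeta)$ and $\lambda_\Pi(\eta)$ by $0$ or $\pm n$.

The numbers $|d_\Pi(x,\eta)|$ and $|d_\Pi(y,\zeta)|$ lie between $H'+K$ and $n/2+H'$. It follows that
$$|d_\Pi(x,\eta')|\ge H'+K,\qquad |d_\Pi(y,\zeta')|\ge H'+K .$$
On the other hand, a syllable of $[x,y]$ has length at most $H'+3\theta$. So the last gate of the syllable of $\Pi$ on $[x,\eta']$ comes after $\sigma$. By (A1), $[x,\Pi^\varepsilon]$ contains $\sigma$ for some sign $\varepsilon$. Symmetrically, $[\Pi^{\varepsilon'},y]$ contains $\sigma$ for some sign $\varepsilon'$.

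Then $[\Pi^{\varepsilon'},\Pi^\varepsilon]$ contains $\sigma$. This path is either trivial or the minimal line $\Pi$, which contradicts Lemma 1.3. ∎

**Lemma 3.9.** *Suppose that $U$ is heavy, and let $j\in\{1,2,3\}$. Let $\bar z$ be a vertex, and let $z$ be its lift forming a reduced pair with the site $(D_j,\lambda_{D_j}(y))$. If $|d_{D_j}(z,y)|\ge K$, then the mark $j+1$ is forward for $\bar z$. The symmetric statement, with $x$ in place of $y$, gives that $j-1$ is backward.*

*Proof.* By (2), the lines before $D_j$ in $(z,y)$ have $|d|<n/2$. The lines after $D_j$ are the same as in $(x,y)$ and have the same values. So $(z,y)$ is tame. Apply the top-down procedure to it, keeping $y$ fixed.

Put $B=D_{j+1}$. We claim that neither $B$ nor any later line is flipped. Suppose that none has been flipped so far, and let $z'$ be the current vertex.

If $L$ is a big line after $B$, Lemma 3.5 applied with $W=B$ gives $p_L(z')=p_L(x)$.

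Now let $W$ be the big line immediately before $B$; it is $D_j$ or comes after $D_j$. If $W\preceq B$, Lemma 3.5 gives $p_B(z')=p_B(x)$. If $W\succ B$, then $W\ne D_j$, and $|d_W(U)|<H$ by the choice of $D$. In this case $W$ is never flipped, so it has the same side in $(z',y)$ and in $(x,y)$. Again $p_B(z')=p_B(x)$.

Thus $e_L(z',y)=e_L(x,y)$ for $L=B$ and for all later big lines. As $(x,y)$ is final, the claim follows.

At the end of the procedure we have $\lambda_B(z')=\lambda_B(x)$. So the syllables of $B$ on $[z',y]$ and $[x,y]$ begin within $3\theta$ of each other. The latter has length at least $H-3\theta$. Hence the final path $[z',y]$ agrees with $[x,y]$ from the mark $j+1$ on. ∎

**Proof of (A2).** By equivariance it suffices to treat the marks $0$ and $4$. If $U$ is light, apply Lemma 3.8 with $\zeta=\eta$.

Suppose that $U$ is heavy, and apply Lemma 3.9 with $j=2$. By Proposition 3.2, the two lifts of $\bar z$ in that lemma differ by a power of $\rho_{D_2}$. If neither hypothesis held, $d_{D_2}(x,y)$ would be within $2K$ of a multiple of $n$. This is impossible, because $H\le|d_{D_2}(x,y)|\le n/2+2\theta$.

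So $1$ is backward or $3$ is forward. By splicing, $0$ is backward or $4$ is forward. ∎

### 3.5 Comparing two lines

The results of Sections 1.2 and 1.3 now apply to $\bar\Gamma$.

**Proof of (A3).** Let $\bar V\preceq\bar U$ be distinct minimal lines. If the two ends in (A3) coincide, (A2) applies. Otherwise, let $\bar v$ shift $\bar V$ by one period from the first end towards the second.

Choose a path $[\bar\zeta_0,\bar\eta_0]$ containing a gate of $\bar V$ in this direction. Put $\bar\zeta=\bar v^{-s}\bar\zeta_0$ and $\bar\eta=\bar v^s\bar\eta_0$, with $s$ large. By Corollary 1.7, these vertices have the same forward and backward marks on $\bar U$ as the two ends.

The path $[\bar\zeta,\bar\eta]$ is a segment of $\bar V$, preceded and followed by translates of two fixed paths. As $s$ grows, these translates leave every finite subset of $\bar\Gamma$. So do the first and last $20$ periods of the segment.

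Suppose that $0$ is not backward for $\bar\zeta$ and that $4$ is not forward for $\bar\eta$. We derive a contradiction.

*Case 1: $U$ is light.* Then $V$ is light and $|V|\le|U|$. By Lemma 1.8, we can choose $\bar\zeta_0,\bar\eta_0$ so that $(\bar\zeta,\bar\eta)$ has a light lift $(\zeta,\eta)$ for every $s$. Translate this lift by an element of $N$ so that $(x,\zeta)$ is reduced.

By Lemma 3.8, $[\bar\zeta,\bar\eta]$ contains three periods of $\bar U[0,4]$. For large $s$ they lie on $\bar V$. This contradicts the Fine–Wilf theorem.

*Case 2: $U$ is heavy.* Let $\zeta$ be the lift forming a reduced pair with $(D_1,\lambda_{D_1}(x))$. Let $\eta$ be the lift forming a reduced pair with $(D_3,\lambda_{D_3}(y))$. By Lemma 3.9,
$$|d_{D_1}(x,\zeta)|<K,\qquad |d_{D_3}(\eta,y)|<K .$$
Proposition 2.4 then gives $\lambda_{D_3}(\zeta)=\lambda_{D_3}(x)$ and $\lambda_{D_1}(\eta)=\lambda_{D_1}(y)$. So the values of $D_1$ and $D_3$ for $(\zeta,\eta)$ are within $K$ of their values for $(x,y)$. In particular both lines are big.

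By (2), the lines between $D_1$ and $D_3$ have the same values for the two pairs. The lines before $D_1$ or after $D_3$ have $|d(\zeta,\eta)|<n/2$. Thus $(\zeta,\eta)$ is tame.

Let $(C_i)_{i\in\mathbf Z}$ be the ladder of $U$, and let $m$ be its number of cells per period. Index it so that $C_0,C_m,C_{2m}$ are the cells of $D_1,D_2,D_3$. We have just shown that $C_0,\dots,C_{2m}$ are consecutive cells of the ladder of $(\bar\zeta,\bar\eta)$. For large $s$, they are consecutive cells of the ladder $(C'_i)$ of $V$, say $C'_i=C_i$ for $0\le i\le2m$.

The value of $C_m$ in $V$ is congruent to $d_{D_2}(U)$ modulo $n$, so its absolute value is at least $H$. Hence $V$ is heavy. Since $\bar V\preceq\bar U$, its number $m'$ of cells per period is at most $m$.

Let $\bar u$ shift $\bar U$ by one period. Then $\bar uC_i=C_{i+m}$ and $\bar vC'_i=C'_{i+m'}$ for all $i$.

- If $m'=m$, then $\bar u^{-1}\bar v$ fixes $C_0$ and $C_1$.
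- If $m'<m$, then $\bar u\bar vC_i=C_{i+m+m'}=\bar v\bar uC_i$ for $i=0,1$.

In both cases, Lemma 3.3 shows that $\bar u$ and $\bar v$ commute. So $\bar v$ preserves both $\bar V$ and $\bar u\bar V$, which forces $\bar u\bar V=\bar V$. Then $\bar u$ preserves both $\bar U$ and $\bar V$, which forces $\bar U=\bar V$. This is a contradiction. ∎

### 3.6 Axes

**Proof of (A4).** Suppose that $\bar g^n\ne1$. For a lift $g$ and a site $z$, put
$$t(g)=\lim_{j\to\infty}\frac{c(z,g^jz)}{j}.$$
By Lemma 2.5(2), this limit exists, does not depend on $z$, and is at most $c(z,gz)+2K$. Choose a lift $g$ for which $t(g)$ is within $1$ of the infimum over all lifts.

By (A4) in $G$, the element $g$ shifts a line $U$, which we direct accordingly. This line is not minimal, since $\bar g^n\ne1$.

We claim that $|d_L(U)|<n/2+3K$ for every long syllable $L$ of $U$. Suppose that $d=d_L(U)\ge n/2+3K$; the negative case is symmetric. Put
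$$p=(L,\lambda_L(g^{-1}L)),\qquad q=(L,\lambda_L(gL)).$$
The lines $g^iL$ are big lines of $U$ and appear in the order of $i$. So $d_L(p,q)=d$, and Lemma 2.5(1) gives $t(g)=d-K+c(q,gp)$. For the lift $g'=\rho_L^{-1}g$ we have $c(p,g'p)=(|d-n|-K)_++c(q,gp)$. Therefore
$$t(g')\le t(g)-(d-K)+(|d-n|-K)_++2K\le t(g)-K .$$
This contradicts the choice of $g$, and proves the claim.

By Lemma 1.8, every segment of $U$ lies in the path of a tame pair $(x,y)$. If $U$ is light, we may take this pair final. Then $U$ projects to a line shifted by $\bar g$.

If $U$ is heavy, let $(L_i)$ be its big lines, with $gL_i=L_{i+m}$. The final side of $L_i$ is determined by the final sides of its strictly larger neighbours, through a $g$-invariant rule. A chain of successively larger neighbours has fewer than $m$ steps. So, far from the ends of the segment, the final sides form an $m$-periodic sequence that does not depend on $(x,y)$.

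By (A1), these sides determine the middle part of $[\bar x,\bar y]$. As the segment grows, these middle parts exhaust a bi-infinite path shifted by $\bar g$. This path is a line. ∎

This completes the proof of Proposition 3.7.

## 4. Burnside groups

### 4.1 Proof of Theorem A

Start with $G_0=\mathbf F_r$ and its geodesic combing. Proposition 3.7 gives a sequence of quotients $G_{k+1}=\bar G_k$, each with an admissible combing. All the relations we add are $n$-th powers, so each $G_k$ maps onto $\mathbf B_r(n)$.

Call a pair $(x,y)$ in $G_k$ *short* if $[x,y]$ has no syllable. Let $\|x,y\|_k$ be the least number of short steps needed to go from $x$ to $y$. This is an invariant metric, and edges are short.

**Lemma 4.1.**

1. *If $\|x,y\|_k\le2$, then $(x,y)$ is final and its image in $G_{k+1}$ is short. Hence $\|1,w\|_k\le\lceil|w|/2^k\rceil$ for every word $w$.*
2. *If $[x,y]$ contains $\nu$ non-overlapping segments of length $100$ of minimal lines, then $\|x,y\|_k\ge\nu/2$.*

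*Proof.* In (1), we have $|\pi_L(x)-\pi_L(y)|<210$ for all $L$. So the pair is final, and its syllables have length less than $290<\tau$. By Lemma 1.3, its path contains no three periods of a non-minimal line. Its image is therefore short.

For (2), let $(y,y')$ be short, and apply Lemma 1.5 to the next-to-last segment with $z=y'$. The second alternative would put the last segment in $[y',y]$. Thus $[x,y']$ contains the first $\nu-2$ segments, and we conclude by induction. ∎

**Proposition 4.2.** *The direct limit of the groups $G_k$ is $\mathbf B_r(n)$.*

*Proof.* Let $g$ be a word, and choose $k$ with $2^k>200|g|$. Suppose that $g^n\ne1$ in $G_k$. Then $g$ shifts a line $U$. Choose a path $[x,y]$ containing $40$ periods of $U$ in the direction of the shift.

By splicing, $[x,g^jy]$ contains $j$ periods of $U$. Lemmas 1.3 and 4.1(2) give $\|x,g^jy\|_k\ge j/200-1$. Lemma 4.1(1) bounds the same quantity above by $j|g|/2^k$ plus a constant. This is absurd for large $j$. Hence $g^n=1$ in $G_k$. ∎

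For a reduced word $w$, let $w_k$ be the label of $[1,w]$ in $G_k$.

**Proposition 4.3.** *For every $k$, a finite sequence of $(5,n)$-elementary moves sends $w$ to $w_k$.*

*Proof.* For $k=0$ there is nothing to prove. Assume the statement for $k$ and all words.

By Proposition 3.6, a sequence of flips in $G_k$ takes the pair $(1,w)$ to a final pair. Each flip is made at a line with $|e_L|>n/2$. Before each flip, use the induction hypothesis to turn the current word into the label of the combing path. By $(\ast)$, one more move then performs the flip.

After the last flip, apply the induction hypothesis once more. The resulting word is the label of the final path, which is $w_{k+1}$. ∎

*Proof of Theorem A.* By Lemma 4.1(1), the sequence $(w_k)$ is eventually constant. By Proposition 4.2, its eventual value depends only on the image of $w$ in $\mathbf B_r(n)$, and is empty if this image is trivial. By Proposition 4.3, it can be reached from $w$. Conversely, elementary moves do not change the image of a word in $\mathbf B_r(n)$. ∎

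### 4.2 A trivial word without large powers

*Proof of Theorem B.* We first find two equal elements whose words contain no large power. Let $a,b$ be two of the generators, and put
$$h=\frac{n-3}2,\qquad k=\lfloor n/3\rfloor,\qquad j=n-2k,\qquad v=a^2b,$$
$$X=(a^{-1}v^k)^ha^{-1},\qquad Y=(av^k)^ha .$$
In $\mathbf B_r(n)$, the relations $(v^ka^{\mp1})^n=1$ read
$$v^kXv^kXv^k=a,\qquad v^kYv^kYv^k=a^{-1}.$$
Multiplying them and conjugating gives $Xv^{2k}Yv^kYv^{2k}Xv^k=1$.

Let $x$ and $y$ be the reduced forms of
$$v^{-j}Xv^{-j}Yv^{-k}\qquad\text{and}\qquad v^{-j}Yv^{-j}Xv^{-k}.$$
In $\mathbf B_r(n)$ we have $v^{-j}=v^{2k}$ and $v^{-k-j}=v^k$. Hence $xy=1$, that is, $x=y^{-1}$.

Call a maximal positive or maximal negative subword a *block*. Put $C=b(a^2b)^{k-1}$, so that $v^k=a^2C$. Each of $x$ and $y$ has five blocks. Three are negative and contain at most $j$ letters $b^{-1}$. The other two are
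$$P=C(aC)^{h-1},\qquad Q=aC(a^3C)^{h-1}a .$$
These words have periods $aC$ and $a^3C$ respectively, and each is one letter short of $h$ periods.

Let $z=ba^{-1}b^{-1}$, and choose a cube-free sequence $x_1,\dots,x_n$ with values in $\{x,y^{-1}\}$. The word
$$w=x_1z\,x_2z\cdots x_nz$$
is reduced. It equals $(xz)^n=1$ in $\mathbf B_r(n)$. It does not contain $a^{\pm4}$. Apart from $P^{\pm1}$ and $Q^{\pm1}$, its blocks contain at most $j+1<h$ letters $b^{\pm1}$.

Suppose that $w$ contains $f^h$ with $f$ non-empty.

*Case 1: all letters of $f$ have the same sign.* Then $f$ contains $d\ge1$ letters $b^{\pm1}$, and $f^h$ lies in $P^{\pm1}$ or $Q^{\pm1}$. These blocks have $hk$ such letters, so $d\le k$.

In $P$ and $Q$, the exponent of $a$ between consecutive letters $b$ is $2$, except at every $k$-th place. Inside $f^h$, this sequence of exponents has period $d$ and has $hd-1\ge k+d$ terms. So two exceptional places are at distance $d$, which forces $d=k$. Then $|f|$ is the length of the period of the block, and $f^h$ is longer than the block. This is impossible.

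*Case 2: $f$ has letters of both signs.* Then $f^h$ contains at least $2(h-2)$ complete blocks of $w$, and they repeat with period $|f|$. Any eight consecutive blocks of $w$ include $P$ or $P^{-1}$. So the sequence of signs of the blocks $P^{\pm1}$ of $w$ contains a cube.

Each $x_i$ contains exactly one such block, namely $P$ if $x_i=x$ and $P^{-1}$ if $x_i=y^{-1}$. This contradicts the choice of the sequence $(x_i)$. ∎

## References

[1] S.I. Adian, *The Burnside problem and identities in groups*, Springer, 1979.

[2] A. Atkarskaya, E. Rips, K. Tent, *The Burnside problem for odd exponents*, arXiv:2303.15997.

[3] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, Enseign. Math. 65 (2019).

[4] M. Clay, J. Mangahas, D. Margalit, *Right-angled Artin groups as normal subgroups of mapping class groups*, Compos. Math. 157 (2021).

[5] R. Coulon, *A criterion for detecting trivial elements of Burnside groups*, arXiv:1211.4267; published under a different title in Bull. Soc. Math. France 146 (2018).

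[6] R. Coulon, A. Hilion, *Growth and order of automorphisms of free groups and free Burnside groups*, Geom. Topol. 21 (2017), 1969–2014.

[7] T. Delzant, M. Gromov, *Courbure mésoscopique et théorie de la toute petite simplification*, J. Topol. 1 (2008).

[8] N.J. Fine, H.S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16 (1965), 109–114.

[9] E. Judin, S. Rocca, *Free Burnside groups of odd exponent: from 557 to 491*, arXiv:2611.40101.

[10] I. Lysenok, *A sample iterated small cancellation theory for groups of Burnside type*, arXiv:2301.05000.

[11] M. Matveeva, A. Miasnikov, *The free Burnside groups of odd exponent*, a series of papers; outlines in arXiv:2612.09287 and arXiv:2612.16724.

[12] P.S. Novikov, S.I. Adian, *Infinite periodic groups I–III*, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968).

[13] A.Y. Ol'shanskiĭ, *On the Novikov–Adyan theorem*, Mat. Sb. 118 (1982).

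[14] A. Thue, *Über die gegenseitige Lage gleicher Teile gewisser Zeichenreihen*, Norske Vid. Selsk. Skr. I Mat.-Nat. Kl. 1 (1912).
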